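\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ketbra}[2]{\left| #1 \middle\rangle \!\middle\langle #2 \right|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{postulate}{Postulate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\textbf{Operationally independent sources can replace a global source: On the reach of the independence postulate in real and fermionic quantum theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

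\begin{document}

\maketitle

\vspace{-1cm}
\begin{abstract}
The Comment \emph{arXiv:2604.07425}~\cite{Comment} objects to identifying independent preparation with the operational independence of \emph{arXiv:2603.19208}~\cite{HW}. It does so with a two-mode fermionic state that passes every local test of independence but cannot be prepared locally.
Here, we determine everything that this identification allows in real quantum theory, the theory it was designed for. In any network whose parties each receive systems from at least two sources, operationally independent sources can deliver \emph{every} joint state with arbitrarily small error. They therefore approximate all the correlations of one source shared by all parties. We also characterise the deliverable states of an arbitrary network, and show that the error cannot always be removed.
Under a superselection rule with compact group $G$, the same collapse occurs exactly when $G$ is infinite, as it is for fermions with conserved particle number. For parity alone we give a sharp bound, which the state of~\cite{Comment} saturates.
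\end{abstract}

\section{Introduction}

Whether real amplitudes can account for a network experiment depends on what is meant by independent sources. If such sources emit product states, real and complex quantum theory make different predictions~\cite{Renou}. If they only have to look independent under local tests, every complex prediction has a real model~\cite{HW}. We study the second option in the following finite-dimensional theories:

\begin{itemize}
\item \emph{Real quantum theory}, in which states, effects and Kraus operators are real matrices and systems compose by the Kronecker product. With the weaker notion of independence, it is the theory called $T_2^{\mathbb R}$ in~\cite{Comment}.
\item \emph{Superselected theories} $T^G$, in which states and effects are invariant under a compact group $G$ (Appendix~\ref{App:SSR}). The trivial group gives standard qubit quantum information theory (Q-QIT). Fermion parity gives fermionic quantum information theory (F-QIT)~\cite{Vidal}, and $G=U(1)$ describes a particle-number superselection rule.
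\end{itemize}

A \emph{network} has $n$ sources and $N$ parties. Party $j$ is fed by a nonempty set $S_j$ of sources and receives one system, of any finite dimension, from each of them. We call it a \emph{single-source} party if $|S_j|=1$, and a \emph{multi-source} party otherwise. The composition rule of the theory is written $\boxtimes$.

\begin{definition}[Operational independence~\cite{HW,HWclar}]\label{Def:OI}
Let $\rho$ be the joint state of everything the sources emit, and $\rho_s$ its marginal on the systems emitted by source $s$. The sources are operationally independent if
\[
\Tr\big[(M_1\boxtimes\cdots\boxtimes M_n)\,\rho\big]=\prod_{s=1}^n\Tr[M_s\rho_s]
\]
whenever each $M_s$ is a physical effect on the whole emission of source $s$.
\end{definition}

The principle under discussion is the following.

\begin{postulate}[the reading of~\cite{HW} given in~\cite{Comment}, paraphrased]\label{Post}
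Any operationally independent state counts as a possible output of independent sources.
\end{postulate}

Ref.~\cite{Comment} shows that Postulate~\ref{Post} changes the predictions of F-QIT. It admits a state on which a certain joint effect has probability $1/2$, whereas the product of the marginals gives $1/4$. Ref.~\cite{Comment} also proves that non-product operationally independent states occur in every generalised probabilistic theory that is not locally tomographic. The authors of~\cite{HW} have since given a real representation of F-QIT~\cite{HWferm}. They have also stressed that Definition~\ref{Def:OI} names a class of states and is not meant as a postulate~\cite{HWclar}. Our theorems are statements about that class, so they apply on either view.

It is known that the class can hide information. Superselection rules allow perfect data hiding~\cite{VC,KMP}, $n$ rebits can hide $n-1$ bits~\cite{Wootters}, and Ref.~\cite{HW} notes that some real predictions lie outside Q-QIT. On the other hand, entanglement that is invisible to local tomography is useless for Bell nonlocality, steering and teleportation between the systems that carry it~\cite{Baldijao}. These results leave open which network constraints survive Postulate~\ref{Post}. To answer this we need two more notions.

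\begin{definition}[Delivery]
A state $\rho$ of the sources \emph{delivers} a state $\psi$ of the parties with error $\varepsilon$ if there is a product $\cD$ of physical channels, one for each party, such that $\cD(\rho)\geq(1-\varepsilon)\psi$. The trace distance between $\cD(\rho)$ and $\psi$ is then at most $\varepsilon$.
\end{definition}

\begin{definition}[Admissibility]
Group the single-source parties according to the source that feeds them. A state $\psi$ of the parties is \emph{admissible} if its marginal on these groups is operationally independent. In a network without single-source parties, every state is admissible.
\end{definition}

Our main result is that admissibility is the only constraint left.

\begin{theorem}\label{Thm:Real}
In real quantum theory, and for every network, operationally independent sources can deliver a state $\psi$ with arbitrarily small error if and only if $\psi$ is admissible.
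\end{theorem}

For instance, take two laboratories that have no source in common and are fed by two sources each. Postulate~\ref{Post} lets them share any number of maximally entangled pairs with fidelity as close to one as desired. The objection of~\cite{Comment} thus holds inside real quantum theory itself. It can be phrased in terms of observed correlations alone, and for multi-source parties it is as strong as it could be.

In Sec.~\ref{Sec:Main}, we prove Theorem~\ref{Thm:Real}, draw its consequences for correlations, and state its counterpart for superselected theories. That counterpart is proved in Appendix~\ref{App:SSR}. Appendix~\ref{App:Exact} examines when the error can be set to zero.

\section{Universal counterexample}\label{Sec:Main}

As in the quantum data hiding scheme of Ref.~\cite{DHT}, we encrypt $\psi$ with a one-time pad and hide the key. Each key bit is split between two sources that feed the same party. The difficulty is that hidden bits can expose one another. For example, the two-rebit state $(\id+\mathsf Y\otimes\mathsf Y)/4$, with $\mathsf Y$ the Pauli matrix, is operationally independent. Two copies of it are not, because each source can then measure the real observable $\mathsf Y\otimes \mathsf Y$ on its two rebits. We therefore need hiding states that tolerate side information.

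Let $T_s$ transpose all the systems emitted by source $s$, and put
\[
\cP:=\prod_{s=1}^n\frac{\mathrm{id}+T_s}{2}.
\]
This map preserves the trace and satisfies $\cP T_s=\cP$. On real matrices, it is the orthogonal projection onto the span of the products $M_1\otimes\cdots\otimes M_n$ of symmetric matrices. Real effects span the symmetric matrices. Hence \emph{a real state $\rho$ is operationally independent if and only if $\cP(\rho)$ is a product state}.

For Hermitian matrices, possibly complex, we write
\[
X\preceq Y\quad\text{if}\quad\cP(X+\Delta)=\cP(Y)\ \text{ for some }\Delta\geq0 .
\]
We can always take $\Delta$ real. Indeed, its real part $(\Delta+\Delta^T)/2$ is positive and has the same image under $\cP$, since $\Delta^T=T_1\cdots T_n(\Delta)$. The relation $\preceq$ is transitive and is preserved by sums and nonnegative multiples. It also has three properties that follow directly from its definition:
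\begin{enumerate}
\item[(i)] $X\le Y$ implies $X\preceq Y$, and $X\preceq\cP(X)$ always holds;
\item[(ii)] $0\preceq T_s(\Delta)$ for every $\Delta\geq0$;
\item[(iii)] $X\preceq Y$ implies $X\otimes\id\preceq Y\otimes\id$ when further systems are assigned to the sources.
\end{enumerate}

\paragraph{A bit that stays hidden under postselection.}
Let $\Gamma$ denote the transposition of the second factor of a pair $AB$.

\begin{lemma}\label{Lem:Hide}
For every $\delta>0$ there are real systems $A,B$ and a real symmetric matrix $h$ on $AB$, with $h^2=\id$ and $\Tr\,h=0$, such that
\begin{equation}\label{eq:decomp}
\delta\,\id\pm h=D+\Gamma(Y_\pm)
\end{equation}
for some real matrices $D,Y_+,Y_-\geq0$.
\end{lemma}

\begin{proof}
We first realise an arbitrary pattern of signs as a partial transposition. Let $\omega$ be a symmetric $r\times r$ matrix with entries $\pm1$ and diagonal $+1$. On a system $B$ of $r$ rebits, with Pauli matrices $\mathsf X_a,\mathsf Z_a$, define
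\[
\gamma_a:=\mathsf X_a\prod_{b<a:\ \omega_{ab}=-1}\mathsf Z_b,\qquad a=1,\dots,r.
\]
These matrices are real and symmetric, with $\gamma_a^2=\id$ and $\gamma_a\gamma_b=\omega_{ab}\gamma_b\gamma_a$. Let $A=\mathbb R^r$, and let $V:=\sum_a\ketbra aa\otimes\gamma_a$, which is orthogonal. For an $r\times r$ matrix $c$, put
\begin{equation}\label{eq:Lambda}
\Lambda(c):=V(c\otimes\id)V^T=\sum_{a,b}c_{ab}\ketbra ab\otimes\gamma_a\gamma_b .
\end{equation}
The map $\Lambda$ preserves products, transposes, positivity and the identity. Since $(\gamma_a\gamma_b)^T=\omega_{ab}\gamma_a\gamma_b$, we have
\begin{equation}\label{eq:Schur}
\Gamma\big(\Lambda(c)\big)=\Lambda(\omega\circ c),
\end{equation}
where $\circ$ is the entrywise product.

Now let $m$ be a power of two with $2/\sqrt m\le\delta$. Let $H$ be an $m\times m$ Hadamard matrix, so that its entries are $\pm1$ and $HH^T=H^TH=m\id$, and let $J$ be the $m\times m$ all-ones matrix. Take $r=2m$ and
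\[
\omega=\begin{pmatrix}2\id-J&H\\H^T&2\id-J\end{pmatrix},\qquad
c=\frac1{\sqrt m}\begin{pmatrix}0&H\\H^T&0\end{pmatrix},\qquad
y_\pm=\frac1{\sqrt m}\begin{pmatrix}J&\pm J\\\pm J&J\end{pmatrix}.
\]
Then $c^2=\id$, $\Tr\,c=0$ and $y_\pm\geq0$. Comparing blocks gives
\[
\frac2{\sqrt m}\,\id\pm c=\frac1{\sqrt m}\begin{pmatrix}J&0\\0&J\end{pmatrix}+\omega\circ y_\pm .
\]
Apply $\Lambda$ and use Eq.~\eqref{eq:Schur}. The claim follows with $h=\Lambda(c)$, $Y_\pm=\Lambda(y_\pm)$ and $D=\Lambda(J\oplus J)/\sqrt m+(\delta-2/\sqrt m)\id$.
\end{proof}

The two states proportional to $\id\pm h$ are orthogonal. Yet Eq.~\eqref{eq:decomp} gives $|\Tr[Mh]|\le\delta\,\Tr M$ for every effect $M$ with $\Gamma(M)\geq0$, real or complex. For small $\delta$, no outcome of such a measurement reveals much about the bit, however rare that outcome is. The usual data hiding guarantee~\cite{DLT} only controls the average over outcomes. The two ingredients of the proof have been used separately before: anticommuting matrices to mask real states~\cite{Zhu}, and Hadamard matrices to control partial transposes~\cite{HPHH}.

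\paragraph{The bit stays hidden in the presence of side systems.}
The next lemma allows each source to hold further systems, in any joint state.

\begin{lemma}\label{Lem:Side}
Let $W$ be a Hermitian matrix on systems distributed among the sources. There is a finite constant $C(W)$, independent of $\delta$, with the following property. If $h$ is given by Lemma~\ref{Lem:Hide}, and its systems $A$ and $B$ are assigned to two different sources, then
\[
W\otimes h\preceq C(W)\,\delta\,\id .
\]
\end{lemma}

\begin{proof}
Write $W=\sum_iw_i\phi_i$, where the $w_i$ are real and each $\phi_i$ is a tensor product of complex rank-one projectors, one for each source. This is possible because such products span the Hermitian matrices. Set $C(W):=\sum_i|w_i|$.

Let $t$ be the source of $B$. Since $\phi_i$ is a product, $T_t(\phi_i)\geq0$. Since $A$ belongs to another source, Eq.~\eqref{eq:decomp} gives
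\[
\phi_i\otimes(\delta\,\id\pm h)=\phi_i\otimes D+T_t\big(T_t(\phi_i)\otimes Y_\pm\big).
\]
By (i) and (ii), the right-hand side is $\succeq0$. Choosing the sign opposite to that of $w_i$, we get $w_i\phi_i\otimes h\preceq|w_i|\delta\,\phi_i\otimes\id\le|w_i|\delta\,\id$. It remains to sum over $i$.
\end{proof}

\paragraph{A state $\rho_0$ that delivers $\psi$.}
We now prove Theorem~\ref{Thm:Real}, beginning with necessity. An effect on the outputs of the single-source parties of source $s$ pulls back, through their channels, to an effect on the emission of $s$. So $\cD(\rho)$ is admissible whenever $\rho$ is operationally independent. Admissibility is a closed condition, and therefore also holds for limits of such states.

Conversely, let $\psi$ be an admissible real state on $Q_1\otimes\cdots\otimes Q_N$. We may assume that there is a multi-source party, since otherwise $\rho=\psi$ works. We may also assume that the system $Q_j$ of each multi-source party consists of rebits: it can be embedded in such a system, and the party can undo the embedding at the end. For each party $j$, choose a source $s_j\in S_j$ to emit $Q_j$. For each multi-source party, choose also a second source $t_j\in S_j$.

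Attach two signs $(-1)^a,(-1)^b$ to every rebit of every multi-source party, and collect all of them in a key $k\in\{\pm1\}^L$. Let $O_k$ apply $\mathsf X^a\mathsf Z^b$ to each of these rebits, and set
\begin{equation}\label{eq:pad}
\psi_k:=O_k\psi O_k^T,\qquad\bar\psi:=2^{-L}\sum_k\psi_k .
\end{equation}
The average $\bar\psi$ is the marginal of $\psi$ on the single-source parties, tensored with maximally mixed states. Admissibility therefore gives
\begin{equation}\label{eq:sigma}
\cP(\bar\psi)=\sigma_1\otimes\cdots\otimes\sigma_n
\end{equation}
for real states $\sigma_s$. Let $d_s$ be the dimension of the space of $\sigma_s$; it is one if $s$ emits no $Q_j$.

For each $l=1,\dots,L$, take $A_l,B_l,h_l$ from Lemma~\ref{Lem:Hide}, with a parameter $\delta_l$ to be fixed below. If the sign $k_l$ belongs to party $j$, then $s_j$ emits $A_l$, $t_j$ emits $B_l$, and both systems go to party $j$. With $d:=\prod_l\dim(A_lB_l)$, define the real state
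\[
\rho_0:=\frac1{2^Ld}\sum_k\psi_k\otimes\bigotimes_{l=1}^L(\id+k_lh_l).
\]
Each multi-source party can measure its observables $h_l$, learn its part of the key with certainty, and undo its part of $O_k$. These real local channels form a product $\cD$ with $\cD(\rho_0)=\psi$.

\paragraph{A small admixture makes $\rho_0$ operationally independent.}
Expand the product over $l$, and sort the terms by the last factor $h_l$ that they contain. This gives
\[
d\,\rho_0=\bar\psi\otimes\id+\sum_{l=1}^LW_l\otimes h_l\otimes\id,
\qquad
W_l:=2^{-L}\sum_kk_l\,\psi_k\otimes\bigotimes_{i<l}(\id+k_ih_i).
\]
The matrix $W_l$ involves only the first $l-1$ pairs. Given $\eta>0$, we can therefore choose $\delta_1,\delta_2,\dots,\delta_L$ \emph{in this order} so that $C(W_l)\,\delta_l\le\eta^n/L$ for every $l$. Lemma~\ref{Lem:Side} and (iii), followed by Eq.~\eqref{eq:sigma} and (i), yield
\[
d\,\rho_0\ \preceq\ (\bar\psi+\eta^n\id)\otimes\id
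\ \preceq\ \Big(\bigotimes_s\sigma_s+\eta^n\id\Big)\otimes\id
\ \le\ \Big(\bigotimes_s(\sigma_s+\eta\id)\Big)\otimes\id .
\]
The last matrix is fixed by $\cP$. Hence there is a real $\Delta\geq0$ such that
\begin{equation}\label{eq:final}
\cP(\rho_0+\Delta)=\Big(\bigotimes_s(\sigma_s+\eta\id)\Big)\otimes\frac{\id}{d}.
\end{equation}
The right-hand side is a product over the sources, and its trace is $\nu=\prod_s(1+\eta d_s)$. Thus $\rho:=(\rho_0+\Delta)/\nu$ is a real state that is \emph{exactly} operationally independent. Moreover,
\[
\cD(\rho)\geq\cD(\rho_0)/\nu=\psi/\nu .
\]
The $d_s$ do not depend on $\eta$, so $\nu\to1$ as $\eta\to0$. This proves Theorem~\ref{Thm:Real}. \qed

\paragraph{Consequences for Postulate~\ref{Post}.}
Fix a network and finite sets of inputs and outputs. Let $\cO$ be the set of correlations that real quantum theory produces with operationally independent sources. Let $\cA$ be the set produced by local real measurements on admissible states. Finally, let $\cQ$ be the convex set produced in Q-QIT by a single source feeding all the parties. A single real source gives the same set $\cQ$~\cite{MMG}.

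\begin{corollary}\label{Cor}
In every network, $\cO$ and $\cA$ have the same closure. If every party is fed by at least two sources, then
\[
\operatorname{relint}\cQ\ \subseteq\ \cO\ \subseteq\ \cQ .
\]
\end{corollary}

The first statement follows at once from Theorem~\ref{Thm:Real}. The inclusion $\cO\subseteq\cQ$ holds because the sources can be merged, and the remaining one is Proposition~\ref{Prop:Interior}.

When all parties are multi-source, the wiring of the network therefore has no effect on the closure of $\cO$. Any non-strict continuous inequality that is valid for operationally independent sources is already valid for a global source. Without inputs, every distribution of full support is attained exactly. Postulate~\ref{Post} does not even keep the most basic consequence of independent preparation, namely that two parties with no common source have independent outcomes.

\paragraph{Generalisation.}
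Ref.~\cite{Comment} points out that its mechanism is present under other superselection rules. The size of the group turns out to decide how far it goes. Call a system \emph{neutral} if $G$ acts trivially on it. Neutral systems behave as those of Q-QIT, so admissibility means for them that the marginal on the groups of single-source parties is a product state.

\begin{theorem}\label{Thm:SSR}
Consider the theory $T^G$, bosonic or fermionic, and any network with $n$ sources.
\begin{enumerate}
\item[(a)] Let $G$ be infinite. Operationally independent sources can deliver a state of neutral systems with arbitrarily small error if and only if it is admissible. Their correlations have the same closure as those of admissible Q-QIT states.
\item[(b)] Let $G$ be finite. Every operationally independent state satisfies
\begin{equation}\label{eq:finite}
\rho\le|G|^{\,n-1}\,\rho_1\boxtimes\cdots\boxtimes\rho_n .
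\end{equation}
In F-QIT, the constant $2^{n-1}$ is optimal for every $n$.
\end{enumerate}
\end{theorem}

Part (a) covers fermions subject to a particle-number superselection rule. Part (b) rules out a collapse for finite groups. Indeed, for two parties fed by disjoint pairs of sources, Eq.~\eqref{eq:finite} gives $p(a,b)\le|G|^3q(a)q'(b)$ for some distributions $q,q'$. By Cauchy--Schwarz, $\sum_a\sqrt{p(a,a)}\le|G|^{3/2}$. A shared uniform variable with more than $|G|^3$ values then cannot be approximated.

In F-QIT, Eq.~\eqref{eq:finite} also bounds the trace distance between $\rho$ and the product of its marginals by $1-2^{1-n}$. For $n=2$ this is the value $1/2$ reached in~\cite{Comment}, so that example is optimal however many modes are used. In real quantum theory, two sources already reach any distance below one (Appendix~\ref{App:Exact}).

\section{Conclusion}

Operational independence is weak enough for real quantum theory to reproduce all network predictions of Q-QIT~\cite{HW}. We have shown how much weaker it is than this purpose requires. Up to an arbitrarily small error, it constrains only the marginal of the single-source parties. In a network without such parties it cannot be told apart from a global source. The same holds under every superselection rule with an infinite compact group. Parity-superselected fermions, on which the objection of~\cite{Comment} rests, are a comparatively mild case. None of this affects the simulation theorems of~\cite{HW,HWferm}, and it does not provide a way to certify that a state is a product.

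Three questions remain open. First, our construction is very costly in dimension, since each hiding pair is chosen after all the previous ones, and we have no matching lower bound. Second, for finite $G$ we have a bound on states but no description of the correlations. Third, Definition~\ref{Def:OI} tests each source separately, and one could strengthen it by allowing joint tests on groups of sources. This makes no difference for two sources. For more sources it restores the independence of parties with no common source, and our theorems do not say what else it restores.

\appendix

\section{Superselected theories}\label{App:SSR}

Let $G$ be a compact metrisable group. The systems of $T^G$ are the finite-dimensional continuous unitary representations of $G$. States and effects are invariant, and channels are covariant~\cite{KMP,BRS}. In the fermionic version, a central element $z$ with $z^2=1$ acts as the fermion parity, and $\boxtimes$ is the wedge product~\cite{Vidal}. The bosonic version corresponds to $z=1$. F-QIT is the case $G=\{1,z\}$, and number-conserving fermions are the case $G=U(1)$, $z=-1$.\footnote{The representations of $U(1)$ used below have even charges. Each of them embeds in the Fock space of finitely many modes once all its charges are shifted by an even constant. The shift only multiplies the group action by a phase.}

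We write $U_s(g)$ for the action of $G$ on the emission of source $s$. Invariant operators commute with $z$, and so do the $U_s(g)$. All of them are therefore even, and those belonging to different systems commute as ordinary tensor factors do.

\begin{proof}[Proof of Theorem~\ref{Thm:SSR}(a)]
\textbf{Necessity.} For states, the argument of Sec.~\ref{Sec:Main} applies unchanged. For correlations, let $\mathcal H_j$ be the space received by party $j$, and let $\mathcal T_j$ average operators on it over $G$. The maps $\mathcal T_j$ are unital and completely positive, and their ranges are mutually commuting algebras. Hence
\[
\Tr[(X_1\otimes\cdots\otimes X_N)\,\psi]:=\Tr[\mathcal T_1(X_1)\cdots\mathcal T_N(X_N)\,\rho]
\]
defines a Q-QIT state $\psi$ on $\bigotimes_j\mathcal H_j$, which gives the same correlations as $\rho$. The product of the $\mathcal T_j(X_j)$ over the single-source parties of source $s$ is an invariant operator on the emission of $s$. Definition~\ref{Def:OI} extends by linearity to all invariant operators, so $\psi$ is admissible.

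\medskip
\textbf{Sufficiency.} We use only representations of $G/\{1,z\}$, for which $\boxtimes$ is the Kronecker product. This quotient is infinite, and we rename it $G$. Let $\psi$ be admissible. Choose $s_j$ and $t_j$ as in Sec.~\ref{Sec:Main}, now with $s_j<t_j$, and encrypt $\psi$ as in Eq.~\eqref{eq:pad}. The average $\bar\psi$ is a product over the sources. We hide the key in the relative orientations of reference frames of the standard kind~\cite{KMP,BRS}.

Choose elements $g_{s,k}\in G$, one for each source $s$ and key $k$, such that for every $s<t$ the elements $g_{s,k}^{-1}g_{t,k}$ are distinct for distinct $k$. This can be done one element at a time. Order the keys, and for each key go through the sources in increasing order. Then $g_{t,k}$ only has to avoid the finitely many values $g_{s,k}g_{s,k'}^{-1}g_{t,k'}$ with $s<t$ and $k'<k$. By continuity, the identity has an open neighbourhood $\Omega$ such that, for every $s<t$, the sets
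\[
E^{st}_k:=\Omega^{-1}g_{s,k}^{-1}g_{t,k}\,\Omega
\]
are disjoint for distinct $k$.

Let $\lambda$ be the left regular representation on $L^2(G)$, and let $f$ be the normalised indicator function of $\Omega$. On $L^2(G\times G)$, let $P^{st}_k$ project onto the functions supported on $\{(x,y):x^{-1}y\in E_k^{st}\}$. These projectors are invariant under $\lambda\otimes\lambda$, and they are orthogonal for distinct $k$. The vector $\lambda(g_{s,k})f\otimes\lambda(g_{t,k})f$ lies in the range of $P^{st}_k$.

By the Peter--Weyl theorem, there are unit vectors $f'$ arbitrarily close to $f$ that lie in a finite-dimensional invariant subspace $F$. Compress the $P^{st}_k$ to $F\otimes F$, and add to one of them what is missing to sum to the identity. This gives an invariant measurement. On $\lambda(g_{s,k})f'\otimes\lambda(g_{t,k})f'$, it returns $k$ with a probability that tends to one as $f'\to f$.

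Give each multi-source party $j$ one copy of $F$ from $s_j$ and one from $t_j$. Let $\phi_s$ be the product of the states $\ketbra{f'}{f'}$ on all the copies emitted by source $s$, and set
\[
\rho':=2^{-L}\sum_k\psi_k\otimes\bigotimes_sU_s(g_{s,k})\,\phi_s\,U_s(g_{s,k})^\dagger .
\]
Let $\rho$ be the average of $\rho'$ over the global action of $G$, which is a physical state. An invariant effect $M_s$ commutes with $U_s(g)$, and $U_s(g)$ acts trivially on the systems $Q_j$. Therefore
\[
\Tr\Big[\Big(\bigotimes_sM_s\Big)\rho\Big]
=\Tr\Big[\Big(\bigotimes_sM_s\Big)\rho'\Big]
=\Tr\Big[\Big(\bigotimes_sM_s\Big)\Big(\bar\psi\otimes\bigotimes_s\phi_s\Big)\Big].
\]
The last expression factorises, so $\rho$ is operationally independent.

Each multi-source party now measures its two copies of $F$, discards them, and undoes its part of the pad according to the outcome. The measurements are invariant, so $\cD(\rho)=\cD(\rho')$. For $f'$ close enough to $f$, and for every key, all these parties obtain the correct key with probability at least $1-\varepsilon$. Hence $\cD(\rho)\geq(1-\varepsilon)\psi$. Measuring the output gives the statement on correlations.
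\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:SSR}(b)]
Consider the local twirl
\[
\widetilde\rho:=\frac1{|G|^n}\sum_{g_1,\dots,g_n\in G}U_1(g_1)\cdots U_n(g_n)\,\rho\,U_n(g_n)^\dagger\cdots U_1(g_1)^\dagger .
\]
Both $\widetilde\rho$ and $\sigma:=\rho_1\boxtimes\cdots\boxtimes\rho_n$ belong to the $*$-algebra spanned by products of invariant operators of the sources. By operational independence, they have the same trace against every element of this algebra, so they are equal. Every term of the sum is positive, and the $|G|$ terms with $g_1=\dots=g_n$ all equal $\rho$. This proves Eq.~\eqref{eq:finite}. If $P$ projects onto the positive part of $\rho-\sigma$, it also gives
\[
\tfrac12\|\rho-\sigma\|_1=\Tr[P(\rho-\sigma)]\le(1-|G|^{1-n})\Tr[P\rho]\le1-|G|^{1-n}.
\]

For optimality in F-QIT, let source $s$ emit one mode with annihilation operator $f_s$. Take the normalised ground-space projector of the Kitaev chain~\cite{Kitaev},
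\[
\rho=2^{-n}\prod_{s=1}^{n-1}(\id+K_s),\qquad K_s:=(f_s^\dagger-f_s)(f_{s+1}+f_{s+1}^\dagger).
\]
The $K_s$ are even, Hermitian and mutually commuting, with $K_s^2=\id$. A nonempty product of distinct $K_s$ anticommutes with the parity of the lowest mode that it involves, so the twirl removes it. Thus $\widetilde\rho=\id/2^n$, and $\rho$ is an operationally independent state with maximally mixed marginals. Its nonzero eigenvalue is $1/2=2^{n-1}\cdot2^{-n}$, so the constant in Eq.~\eqref{eq:finite} cannot be lowered. For $n=2$, this is the state of~\cite{Comment}.
\end{proof}

\section{The error can be removed in the interior and in the triangle, but not in general}\label{App:Exact}

This appendix concerns real quantum theory. We first complete the proof of Corollary~\ref{Cor}.

\begin{proposition}[Interior correlations are attained]\label{Prop:Interior}
If every party is fed by at least two sources, then $\cO$ contains the relative interior of $\cQ$.
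\end{proposition}

\begin{proof}
Let $p$ lie in the relative interior of $\cQ$. Choose $p_0,\dots,p_r\in\cQ$ that form a simplex of the same dimension as $\cQ$, with $p$ in its relative interior. By~\cite{MMG}, each $p_i$ has a real model. Taking direct sums of the local spaces, we obtain all of them from real states $\psi^{(i)}$ on the same systems, with the same measurements.

Apply the construction of Sec.~\ref{Sec:Main} to all the $\psi^{(i)}$ together, choosing each $\delta_l$ small enough for every $i$. The resulting states $\rho^{(i)}$ live on the same systems and use the same channels $\cD$. All the $\sigma_s$ are maximally mixed, so by Eq.~\eqref{eq:final} each $\cP(\rho^{(i)})$ is maximally mixed. Every convex combination of the $\rho^{(i)}$ is therefore operationally independent.

The correlations $p_i'$ of the $\rho^{(i)}$ lie in $\cQ$ and tend to $p_i$ as $\eta\to0$. For small $\eta$, the point $p$ is a convex combination of the $p_i'$. The same combination of the $\rho^{(i)}$ produces $p$.
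\end{proof}

In the triangle network, each pair among three parties shares one source. There, a single hiding pair is enough.

\begin{proposition}[The triangle collapses exactly]
In the triangle network, operationally independent sources deliver every real tripartite state with error zero. In particular, $\cO=\cQ$.
\end{proposition}

\begin{proof}
Let source $3$ feed parties $1$ and $2$, so that sources $1$ and $2$ feed party $3$. Source $3$ emits $Q_1$ and $Q_2$, and source $1$ emits $Q_3$. Encrypt only $Q_3$, with a key that takes $m=2^L$ values.

Use the map $\Lambda$ of Eq.~\eqref{eq:Lambda} with $r=m$ and $\omega=2\id-J$. Let $v_1,\dots,v_m$ be the columns of a Hadamard matrix, and put $\tau_k:=\Lambda(v_kv_k^T)$. The matrices $\tau_k/m$ are mutually orthogonal projectors, and $\Tr\,\tau_k=\dim(AB)=:d$. Since $\omega\circ v_kv_k^T=2\id-v_kv_k^T$, Eq.~\eqref{eq:Schur} gives
\begin{equation}\label{eq:tau}
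\tau_k+\Gamma(\tau_k)=2\,\id .
\end{equation}
Let source $1$ emit $A$ and source $2$ emit $B$, both to party $3$, and set $\rho=\frac1{md}\sum_k\psi_k\otimes\tau_k$. Party $3$ can read $k$ and undo the pad, which delivers $\psi$ exactly. Source $2$ emits nothing but $B$, so Eq.~\eqref{eq:tau} gives $\frac12(\rho+T_2(\rho))=\bar\psi\otimes\id/d$. This is a product of real states over the three sources, and hence equals $\cP(\rho)$.
\end{proof}

Eq.~\eqref{eq:tau} also shows that $\tau_k/d$ is an operationally independent state of two sources. Its trace distance from the product of its marginals is $1-1/m$, which tends to one.

Finally, the error in Theorem~\ref{Thm:Real} cannot be dropped in general.

\begin{proposition}[The set $\cO$ need not be closed]
Let parties $1$ and $2$ both be fed by sources $1$ and $2$, and let party $3$ be fed by source $3$ alone. The shared random trit, $p(k,k,k)=1/3$ for $k=1,2,3$, lies in the closure of $\cO$ but not in $\cO$.
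\end{proposition}

\begin{proof}
There is only one single-source party, so every state is admissible. By Theorem~\ref{Thm:Real}, $p$ lies in the closure of $\cO$.

Suppose that $p$ is produced by an operationally independent state $\rho$ and real measurements $\{M_a\}$, $\{M_b'\}$, $\{M_k''\}$ of the three parties. Let $\xi_k\geq0$ be the unnormalised state of parties $1$ and $2$ when party $3$ obtains $k$, and let $\sigma=\rho_1\otimes\rho_2$ be the product of the marginals of sources $1$ and $2$. Since $\xi_k$ is symmetric, $T_1(\xi_k)=T_2(\xi_k)$, and operational independence reads
\begin{equation}\label{eq:xi}
\tfrac12\big(\xi_k+T_2(\xi_k)\big)=\tfrac13\,\sigma\qquad\text{for every }k .
\end{equation}
Define
\[
X_{ab}:=M_a\otimes T_2(M_b'),\qquad\text{so that}\qquad T_2(X_{ab})=T_2(M_a)\otimes M_b' ,
\]
where the tensor product separates party $1$ from party $2$.

Given $a$ and $b$, choose a value $k\notin\{a,b\}$. The outputs always agree, so $\Tr[\xi_k(M_a\otimes\id)]=0$. Both factors are positive, and therefore $\xi_k(M_a\otimes\id)=0$. It follows that $\Tr[\xi_kX_{ab}]=0$. In the same way, $\xi_k(\id\otimes M_b')=0$, and so $\Tr[\xi_kT_2(X_{ab})]=0$. Eq.~\eqref{eq:xi} now gives $\Tr[\sigma X_{ab}]=0$ for all $a$ and $b$. But $\sum_{a,b}X_{ab}=\id$ and $\Tr\,\sigma=1$, which is a contradiction.
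\end{proof}

\end{document}
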